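\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\usepackage{enumerate}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sd}{\mathrm{SD}}
\newcommand{\symd}{\mathbin{\triangle}}
\renewcommand{\emptyset}{\varnothing}

\title{\bf A Short Proof of Two-Sided Fairness and Group-Strategyproofness in Many-to-One Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the problem of assigning participants to teams when both sides have preferences with ties.
Igarashi et al.\ (2025) gave a polynomial-time algorithm that is fair to both sides, balanced, Pareto optimal, and group-strategyproof for participants.
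The existing proofs of the last property rely either on a long analysis of blocking paths or on the equilibrium theory of markets with transfers.
We give a short, self-contained proof of all of these guarantees for the same algorithm.
It rests on one observation: the matching chosen in each round remains optimal even if a participant may hold one slot from every indifference class that she has reached.
Group-strategyproofness then follows by switching a single alternating path.
The proof also covers quotas and incomplete preferences.
\end{abstract}

\section{Introduction}

When participants are assigned to teams, as students are to schools or doctors to hospitals, the standard tool is the algorithm of \citet{GaleSh62}.
For strict preferences, it leaves no participant with justified envy, and no group of participants can lie so that all of its members gain \citep{DubinsFr81}.
Ties can be handled by breaking them in advance, but this may sacrifice both efficiency and fairness among the teams.

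\begin{example}
Two teams have two places each, and four participants are indifferent between them.
Team~$1$ regards all participants as equally good, while team~$2$ prefers $p_1$ and $p_2$ to $p_3$ and $p_4$.
If all ties are broken by index, the Gale--Shapley algorithm gives $\{p_1,p_2\}$ to team~$1$ and $\{p_3,p_4\}$ to team~$2$.
Team~$2$ thus loses both of its favorites, although exchanging the two sets would harm nobody.
\end{example}

To capture fairness among teams, \citet{IKKSSY25} introduced \emph{team-justified SD-EF1}.
This is an ordinal form of envy-freeness up to one participant \citep{Budish11} in which a team may only lay claim to participants who are willing to move to it.
Their main theorem states that one polynomial-time algorithm achieves this property together with participant-justified envy-freeness, balancedness, Pareto optimality, and group-strategyproofness for participants.

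Nearly all of the difficulty lies in the last property.
The original proof adds a further tie-breaking rule to the algorithm and shows, by a minimal-counterexample argument with several layers of cases, that no round admits a ``blocking path''.
A second proof is available from the more general work of \citet{KawaseSa26}, who identify the outcome with a seller-optimal equilibrium of an auxiliary market with transfers and then apply an incentive theorem of \citet{Schlegel22}.
Is there a proof that is about as short and elementary as the one for strict preferences?

\subsection{Overview of Results}

We give such a proof, for the full theorem and for the algorithm of \citet{IKKSSY25} itself.
The only outside facts that we use are that two matchings differ by alternating paths and cycles, and that a maximum-weight bipartite matching can be computed in polynomial time.

In Section~\ref{sec:warmup}, we recall the argument for strict preferences and point out where ties interfere with it.
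In Section~\ref{sec:algorithm}, we treat each indifference class that a participant reaches as a separate \emph{offer}, and we compare the algorithm's matching with \emph{relaxed matchings}, which may use several offers of the same participant.
Our key lemma (Lemma~\ref{lem:key}) says that no relaxed matching is better than the one the algorithm chooses.
The fairness and efficiency guarantees then take a few lines each.

In Section~\ref{sec:SP}, we deduce group-strategyproofness.
A successful manipulation would yield a path that can be switched both in the truthful run and in the manipulated run.
The two switches have opposite effects, so one of them is an improvement, which the key lemma forbids.
The argument needs no blocking paths, prices, or additional tie-breaking rule.
Finally, in Section~\ref{sec:discussion}, we derive the version with quotas and incomplete preferences.

\subsection{Further Related Work}

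The algorithm, the fairness notion for teams, and the dummy construction in Section~\ref{sec:discussion} are due to \citet{IKKSSY25}, who built on the model of \citet{IgarashiKaSu24}.
We also borrow from the last step of their proof (their Proposition~5.4).
There, they stop the truthful run at the last round in which a manipulator is unmatched, follow an alternating path from her, and in one of four cases switch a subpath in both runs.
Stopping at a last proposal goes back at least to the blocking lemma for strict preferences \citep{GaleSo85}.

The idea of splitting an agent into one bidder per indifference class is due to \citet{DomanicLaPl17a}.
Their Lemma~4 shows by an alternating path that a losing bidder keeps losing when bidders are added, and the proof of our key lemma is a version of that argument.
They established individual strategyproofness through an analysis of thresholds, and later obtained group-strategyproofness \citep{DomanicLaPl17b} by a reduction to the generalized assignment game of \citet{DemangeGa85}.
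Allowing several offers of one agent to be accepted, purely for the sake of analysis, also underlies the substitutable completions of \citet{HatfieldKo15}.

Our contribution is to combine these ideas.
Once participants are split, the two-run switch handles every case at once, and the structural result on which the original proof depends (Proposition~5.3 of \citealp{IKKSSY25}) is no longer needed.
We do not reprove the theorem of \citet{KawaseSa26}, which allows teams to have gross substitutes preferences over sets.
They also observed, for their procedure, that the classes reached by the participants do not depend on how the final ties are broken.

\section{Preliminaries}
\label{sec:prelims}

There are $n$ teams, forming the set $T=\{1,\dots,n\}$, and $m$ participants, forming the set $P=\{p_1,\dots,p_m\}$.
Every team $i$ has a weak order $\succsim_i$ on $P$, and every participant $p$ has a weak order $\succsim_p$ on $T$; we write $\succ$ for strict preference.
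An \emph{allocation} $A=(A_1,\dots,A_n)$ partitions $P$ among the teams, and $A(p)$ denotes the team of~$p$.

Teams compare sets by \emph{stochastic dominance (SD)}: we write $Q\succsim_i^{\sd}R$ if there is an injection $f\colon R\to Q$ with $f(p)\succsim_i p$ for all $p\in R$.
The comparison is strict if $R\succsim_i^{\sd}Q$ fails.

\begin{definition}
An allocation $A$ is
\begin{itemize}
\item \emph{participant-justified envy-free (EF)} if there are no $p\in P$, $j\in T$, and $p'\in A_j$ with $j\succ_p A(p)$ and $p\succ_j p'$;
\item \emph{team-justified SD-EF1} if for all teams $i\ne j$, deleting at most one member of $\{p\in A_j : i\succsim_p j\}$ leaves a set $R$ with $A_i\succsim_i^{\sd}R$;
\item \emph{balanced} if the sizes of any two of its parts differ by at most one;
\item \emph{Pareto optimal (PO)} if no allocation is weakly better for all teams and participants and strictly better for at least one of them.
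\end{itemize}
\end{definition}

We will use the following standard fact.
If $M$ and $M'$ are matchings in a graph, then every component $D$ of the symmetric difference $M\symd M'$ is an alternating path or cycle, and both $M\symd D$ and $M'\symd D$ are matchings.

\section{Warm-up: Strict Preferences}
\label{sec:warmup}

This section is only for orientation.
Consider the Gale--Shapley algorithm for one-to-one matching with $n=m$ and no ties.
Suppose that a coalition misreports and obtains a matching $S'$ in which all of its members strictly gain.
Let $M$ be the tentative matching in the last truthful round that leaves some member $a_0$ unmatched.
Call a participant $p$ \emph{marked} if by then she has been rejected by $S'(p)$.
Every member of the coalition is marked.

Follow $S'$ and $M$ alternately from $a_0$, and let $a$ be the last marked participant on this path.
Since the team $S'(a)$ has rejected $a$, it holds in $M$ a participant $b$ whom it prefers to~$a$.
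As $b$ comes next on the path, she is unmarked, so she is truthful and prefers $M(b)$ to $S'(b)$.
Hence $b$ and $M(b)$ block $S'$ under the reported preferences, which is impossible.

With ties, $b$ may be indifferent between $M(b)$ and $S'(b)$, and we must continue along the path.
The blocking pair then becomes a chain of moves, and the participant who starts the chain may already hold a place.
Our remedy is to let her keep that place and take a second one.

\section{Main Algorithm}
\label{sec:algorithm}

The algorithm works with an ordered list $L$ of $m$ \emph{slots}, each belonging to a team.
Unless stated otherwise, $L$ consists of the first $m$ entries of the round-robin sequence $1_1,2_1,\dots,n_1,1_2,2_2,\dots$, where $i_\ell$ is the $\ell$th slot of team~$i$.
A slot inherits the preference of its team, and participants rank slots by their teams.
A \emph{matching} is a one-to-one, possibly partial, assignment between $P$ and~$L$, and we write $S(p)$ and $S(x)$ for the partners of $p$ and $x$ in a matching~$S$.

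An \emph{offer} is a pair $(p,C)$, where $C$ is an indifference class of $\succsim_p$.
It \emph{covers} the pairs $(p,x)$ such that $x$ is a slot of a team in~$C$; thus, each pair is covered by exactly one offer.
A pair is \emph{eligible} once the offer covering it has been made.
In this language, Algorithm~3 of \citet{IKKSSY25} reads as Algorithm~\ref{alg:main}.
We call each iteration of its while-loop a \emph{round}.

\begin{algorithm}[ht]
\DontPrintSemicolon
$S\leftarrow$ the empty matching\;
\While{$S$ is not perfect}{
  Each participant $p$ who is unmatched in $S$ makes the offer $(p,C)$, where $C$ is the best of her classes that she has not yet offered.\;
  $S\leftarrow$ a matching of eligible pairs that is lexicographically best for the slots in the order of $L$ and, subject to this, for the participants in the order $p_1,\dots,p_m$.
  Being unmatched is worst, and remaining ties are broken arbitrarily.\label{line:choose}\;
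}
\Return the allocation that gives each team the holders of its slots in $S$
\caption{The algorithm of \citet{IKKSSY25}}
\label{alg:main}
\end{algorithm}

If $S$ is not perfect, then some slot is vacant.
No unmatched participant is eligible for this slot, since otherwise adding the pair would improve~$S$.
Hence every unmatched participant has a class left to offer, and the algorithm stops after at most $mn$ rounds.

\begin{example}
\label{ex:run}
Let $n=m=3$.
Participant $p_1$ is indifferent between teams $1$ and $2$ and ranks team~$3$ last, $p_2$ has the ranking $1\succ2\succ3$, and $p_3$ has the ranking $2\succ1\succ3$.
Team~$1$ has the ranking $p_3\succ p_1\succ p_2$, and teams $2$ and $3$ have the ranking $p_1\succ p_2\succ p_3$.
The algorithm runs as follows.
\begin{center}
\begin{tabular}{clccc}
Round & New offers & $1_1$ & $2_1$ & $3_1$\\ \hline
1 & $(p_1,\{1,2\})$, $(p_2,\{1\})$, $(p_3,\{2\})$ & $p_1$ & $p_3$ & --\\
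2 & $(p_2,\{2\})$ & $p_1$ & $p_2$ & --\\
3 & $(p_3,\{1\})$ & $p_3$ & $p_1$ & --\\
4 & $(p_2,\{3\})$ & $p_3$ & $p_1$ & $p_2$
\end{tabular}
\end{center}
Note that in round~3, participant $p_1$ changes teams without making a new offer.
\end{example}

\begin{theorem}[\citealp{IKKSSY25}]
\label{thm:properties}
The output of Algorithm~\ref{alg:main} is team-justified SD-EF1, participant-justified EF, balanced, and PO.
\end{theorem}

To prepare for the proof, let $O$ be a set of offers.
Let $G(O)$ be the bipartite graph on $O$ and $L$ in which $(p,C)$ is adjacent to the slots of the teams in~$C$.
We identify the edge between $(p,C)$ and $x$ with the pair $(p,x)$.
A \emph{relaxed matching for $O$} is a matching in the graph $G(O)$.
It may give a participant several slots, but only one through each offer; in round~3 of Example~\ref{ex:run}, for instance, it may give $p_3$ both $1_1$ and~$2_1$.
An offer in $O$ is \emph{idle} in a relaxed matching if it is not used.

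For a slot $x$, let $v_x(p)\in\{1,\dots,m\}$ be the number of participants $p'$ with $p\succsim_x p'$.
The \emph{score} of a relaxed matching is the vector with the following coordinates.
\begin{itemize}
\item First comes one coordinate for each slot $x$, in the order of $L$.
It equals $v_x(p)$ if $p$ holds $x$, and $0$ if $x$ is vacant.
\item Then comes one coordinate for each possible offer: those of $p_1$ from best to worst, then those of $p_2$, and so on.
It equals $1$ if the offer is used, and $0$ otherwise.
\end{itemize}
Scores are compared lexicographically, so Line~\ref{line:choose} chooses exactly an ordinary matching of eligible pairs with maximum score.
Observe that the score is a sum of contributions of individual edges.

\begin{lemma}[Key lemma]
\label{lem:key}
For any list of slots, the matching chosen in each round
\begin{enumerate}[(i)]
\item has maximum score among all relaxed matchings for the offers made so far, and
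\item uses no offer that was idle in an earlier round.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the rounds, starting from the empty matching and no offers.
Let $M$ and $O$ be the matching and the set of offers of the previous round.
Let $O'\supseteq O$ be the current set of offers, and let $M'$ be any relaxed matching for $O'$ with maximum score.

We claim that every offer $o\in O$ that is idle in $M$ is idle in $M'$.
Otherwise, the component $D$ of $M\symd M'$ in $G(O')$ that contains $o$ is a path starting at $o$ with an edge of~$M'$.
Every other offer on $D$ is entered through an edge of $M$, and therefore lies in~$O$.
Hence $M\symd D$ is a relaxed matching for $O$, while $M'\symd D$ is one for~$O'$.
These two switches change the score by opposite vectors, which are nonzero in the coordinate of~$o$.
So one of them raises the score, contradicting either the induction hypothesis or the choice of~$M'$.

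Thus $M'$ uses only offers that are new or used by~$M$.
Each participant has exactly one such offer, because she makes a new offer precisely when she is unmatched in~$M$.
It follows that $M'$ is an ordinary matching, so the algorithm's matching scores at least as high, proving~(i).
The claim therefore applies to the algorithm's matching as well, which gives~(ii).
\end{proof}

Since offers are made from best to worst, a participant who is eligible for a slot is also eligible for every slot that she likes at least as much.
We use this repeatedly below.

\begin{lemma}
\label{lem:slots}
For any list of slots, the final matching $S$ has the following properties.
\begin{enumerate}[(a)]
\item If $p$ strictly prefers $x$ to $S(p)$, then $S(x)\succsim_x p$, and in case of a tie, $S(x)$ has a smaller index than~$p$.
\item If $x$ precedes $y$ in $L$ and $S(y)$ weakly prefers $x$ to $y$, then $S(x)\succsim_x S(y)$.
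\item No perfect matching is weakly better for all slots and participants and strictly better for one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, a violation yields a relaxed matching with a higher score, contrary to Lemma~\ref{lem:key}(i).
For (a), the offer covering $(p,x)$ has been made and is idle, so we may give $x$ to $p$ in place of $S(x)$ while $p$ keeps her own slot.
For (b), move $S(y)$ to $x$ in place of $S(x)$ and leave $y$ vacant.
For (c), take the better matching itself, all of whose pairs are eligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:properties}]
Let $A$ be the output and $S$ be the final matching.
Balancedness holds by the choice of $L$, and participant-justified EF follows from Lemma~\ref{lem:slots}(a).

\smallskip
\emph{Team-justified SD-EF1:}
Let $c_1,\dots,c_h$ be the members of $A_j$ who weakly prefer $i$ to $j$, in the order of their slots.
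For $2\le g\le h$, the slot $i_{g-1}$ exists, since $h\le|A_i|+1$.
It precedes the slot of $c_g$, which is $j_\ell$ for some $\ell\ge g$.
Lemma~\ref{lem:slots}(b) gives $S(i_{g-1})\succsim_i c_g$, and so $A_i\succsim_i^{\sd}\{c_2,\dots,c_h\}$.

\smallskip
\emph{PO:}
Suppose that $A'$ is weakly better than $A$ for everyone and strictly better for someone.
Then $|A'_i|\ge|A_i|$ for all $i$, so equality holds throughout.
The injections witnessing $A'_i\succsim_i^{\sd}A_i$ are thus bijections, and they place each $A'_i$ in the slots of $i$ so that no slot is worse off than in~$S$.
If team $i$ is strictly better off, then so is one of its slots, as otherwise the inverse bijection would witness $A_i\succsim_i^{\sd}A'_i$.
Hence some slot or participant strictly gains, contradicting Lemma~\ref{lem:slots}(c).
\end{proof}

\begin{proposition}
\label{prop:time}
For any list of slots, Algorithm~\ref{alg:main} runs in polynomial time.
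\end{proposition}

\begin{proof}
Give each eligible pair a weight by reading its contribution to the score as an integer in base $m+1$; this integer has at most $m+mn$ digits.
No carries occur when the weights in a matching are added, so weight and score order the matchings in the same way.
Each of the at most $mn$ rounds is therefore one maximum-weight bipartite matching computation \citep{Kuhn55}.
\end{proof}

The two special cases noted by \citet{IKKSSY25} can also be read off from the lemmas.
If all participants are completely indifferent, then Lemma~\ref{lem:slots}(b) says that each slot receives a best participant not taken by earlier slots, which is round-robin.
If all preferences are strict, then each offer names one team, and by Lemma~\ref{lem:key}(ii) only the latest offer of each participant is used.
Each team then keeps the best of its current applicants, which is Gale--Shapley.

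\section{Group-Strategyproofness for Participants}
\label{sec:SP}

\begin{definition}
An algorithm is \emph{group-strategyproof for participants} if there is no instance in which the members of a nonempty set $X\subseteq P$ can change their reports, with all other reports fixed, so that each of them receives a team that she strictly prefers under her true preference.
\end{definition}

The next theorem contains Theorem~5.2 of \citet{IKKSSY25}, which concerns one particular way of breaking the remaining ties.

\begin{theorem}
\label{thm:SP}
For any list of slots, and however the remaining ties in Line~\ref{line:choose} are broken, Algorithm~\ref{alg:main} is group-strategyproof for participants.
\end{theorem}

\begin{proof}
Let $S$ be the final matching of the truthful run.
Let $S'$ and $O'$ be the final matching and set of offers when $X$ misreports, and suppose that $S'(p)\succ_p S(p)$ for all $p\in X$.

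\smallskip
\emph{Stopping the truthful run.}
In the truthful run, each $p\in X$ makes the offer covering $(p,S'(p))$ before the one covering $(p,S(p))$.
So there is a round in which the former offer has been made and the chosen matching leaves $p$ unmatched.
Consider the last truthful round whose matching $M$ leaves some member $a_0$ of $X$ unmatched, and let $O$ be the set of offers made so far.
Call a participant $p$ \emph{marked} if $(p,S'(p))$ is covered by an offer in $O$ that is idle in~$M$.
By Lemma~\ref{lem:key}(ii), every member of $X$ is marked.

\smallskip
\emph{Choosing a path.}
Follow $S'$ and $M$ alternately from $a_0$, setting $x_\ell=S'(a_{\ell-1})$ and $a_\ell=M(x_\ell)$.
Since $S'$ is perfect and $a_0$ is unmatched in $M$, this gives a path
\[
a_0,\ x_1,\ a_1,\ x_2,\ \dots,\ a_{k-1},\ x_k
\]
that ends at a slot $x_k$ vacant in~$M$.
Let $a_s$ be the last marked participant on the path.
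For $s<\ell<k$, the participant $a_\ell$ is unmarked, so she is truthful in both runs.
Moreover, she weakly prefers $x_\ell$ to $x_{\ell+1}$: otherwise, the offer covering $(a_\ell,x_{\ell+1})$ would be earlier than the one she uses in $M$, and she would be marked.
Let $t>s$ be the first index such that $t=k$ or $a_t$ strictly prefers $x_t$ to $x_{t+1}$.
Then $a_\ell$ is indifferent between $x_\ell$ and $x_{\ell+1}$ for $s<\ell<t$.

\smallskip
\emph{Switching in both runs.}
Let $D$ be the set of pairs on the subpath from $a_s$ to $a_t$, or from $a_s$ to $x_k$ if $t=k$.
In the latter case, there is no $a_t$, and all mentions of her should be ignored.
\begin{itemize}
\item $M\symd D$ is a relaxed matching for $O$.
Indeed, $a_s$ takes $x_{s+1}$ through an idle offer, as she is marked; each $a_\ell$ with $s<\ell<t$ moves from $x_\ell$ to $x_{\ell+1}$ within the same offer; and $a_t$ gives up~$x_t$.
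\item $S'\symd D$ is a relaxed matching for $O'$.
Here, $a_s$ gives up $x_{s+1}$; each $a_\ell$ with $s<\ell<t$ moves from $x_{\ell+1}$ to $x_\ell$ within the same offer; and $a_t$ takes $x_t$ through an idle offer.
She has made this offer because she is truthful and strictly prefers $x_t$ to $S'(a_t)=x_{t+1}$.
\end{itemize}
The two switches change the value of each slot by opposite amounts.
If some slot's value changes, then the first such slot in $L$ gains from one of the switches, and that switch raises the score.
Otherwise $t<k$, since $x_k$ is vacant in $M$, and only two offer coordinates change in each run.
The first switch gains an offer of $a_s$ and loses one of $a_t$, while the second gains an offer of $a_t$ and loses one of~$a_s$.
The switch that favors whichever of these two participants comes first in $p_1,\dots,p_m$ then raises the score.
In either case, we contradict Lemma~\ref{lem:key}(i).
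\end{proof}

\section{Discussion}
\label{sec:discussion}

Theorem~\ref{thm:properties}, Proposition~\ref{prop:time}, and Theorem~\ref{thm:SP} together give the main theorem of \citet{IKKSSY25}.
We close by proving their extension to quotas and incomplete preferences.

Each team $i$ now has a quota $q_i\le m$, and every ranking includes the option $\emptyset$ of having no partner, possibly in a tie.
An allocation must respect the quotas and may leave a participant $p$ unassigned, in which case $A(p)=\emptyset$.
For PO, team $i$ compares sets by SD after padding them with copies of $\emptyset$ to size~$q_i$.

\begin{definition}
An allocation $A$ is \emph{stable} if it is participant-justified EF and
\begin{itemize}
\item \emph{individually rational}: $p\succsim_i\emptyset$ and $i\succsim_p\emptyset$ whenever $p\in A_i$; and
\item \emph{non-wasteful}: there are no $p$ and $i$ with $i\succ_p A(p)$, $p\succsim_i\emptyset$, and $|A_i|<q_i$.\footnote{\citet{IKKSSY25} leave the acceptability of $p$ to $i$ implicit. Such a condition is needed: if a lone participant ranks $1\succ2\succ\emptyset$ and only team~$2$ accepts her, then the only individually rational and PO allocation assigns her to team~$2$ while team~$1$ has room.}
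\end{itemize}
It is \emph{extended team-justified SD-EF1} if for all teams $i\ne j$ and every set of at most $q_i$ participants $p\in A_j$ with $i\succsim_p j$ and $p\succ_i\emptyset$, deleting at most one member leaves a set $R$ with $A_i\succsim_i^{\sd}R$.
\end{definition}

\begin{theorem}[\citealp{IKKSSY25}]
With quotas and incomplete preferences, some polynomial-time algorithm is group-strategyproof for participants and always returns an allocation that is stable, extended team-justified SD-EF1, and PO.
\end{theorem}

\begin{proof}
Add $z=\sum_i q_i$ dummy participants, indexed after the real ones, and a dummy team with $m$ slots.
All dummies are completely indifferent.
In the real rankings, replace $\emptyset$ by the dummy team or by a tie of all dummy participants, as appropriate.
Give each real team $q_i$ slots, and list the real slots in round-robin order, skipping teams that have run out, followed by the dummy slots.
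There are $m+z$ slots and $m+z$ participants.
Run Algorithm~\ref{alg:main} to obtain $S$, and delete the dummies to obtain~$A$.
Since the slots and the two orders do not depend on the reports, Proposition~\ref{prop:time} and Theorem~\ref{thm:SP} give the running time and group-strategyproofness.

\smallskip
\emph{Stability:}
Lemma~\ref{lem:slots}(a) gives participant-justified EF.
It also shows that if a real participant $p$ strictly prefers a slot $y$ held by a dummy participant $d$ to her own slot, then $d\succ_y p$, because $d$ has the larger index.
For real slots $y$, this is non-wastefulness.
Now let a real participant $p$ hold a real slot $x$.
Fewer than $m$ real participants hold dummy slots, so some dummy slot $y$ is held by a dummy participant~$d$.
As $y$ is indifferent between $d$ and $p$, the preceding observation gives $x\succsim_p y$.
As $x$ precedes $y$ and $d$ is indifferent between them, Lemma~\ref{lem:slots}(b) gives $p\succsim_x d$.
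This is individual rationality.

\smallskip
\emph{Extended team-justified SD-EF1:}
List the given subset of $A_j$ as $c_1,\dots,c_h$ in the order of slots, where $h\le q_i$.
As in the proof of Theorem~\ref{thm:properties}, we have $S(i_{g-1})\succsim_i c_g$ for $2\le g\le h$.
Since $c_g\succ_i\emptyset$, each $S(i_{g-1})$ is real, and so $A_i\succsim_i^{\sd}\{c_2,\dots,c_h\}$.

\smallskip
\emph{PO:}
Given an allocation that Pareto dominates $A$, pad the set of each real team with distinct dummy participants, and assign the remaining $m$ participants to the dummy team.
As in the proof of Theorem~\ref{thm:properties}, this yields a perfect matching that contradicts Lemma~\ref{lem:slots}(c).
\end{proof}

\end{document}
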